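\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}

\title{On projective fourfolds with the cohomology of $K3^{[2]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study O'Grady's numerical characterization of fourfolds of type
$K3^{[2]}$ when no symplectic form is given. We prove that a smooth
projective fourfold of Picard number one which is numerically equivalent to
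$K3^{[2]}$ and has $b_4=276$ is hyper-K\"ahler of type $K3^{[2]}$.
In Picard number one, these fourfolds are therefore characterized by their
integral cohomology ring.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about recognizing a hyper-K\"ahler fourfold from its cohomology.

\begin{defn}
A \emph{hyper-K\"ahler manifold} is a simply connected compact K\"ahler
manifold whose holomorphic two-forms are the multiples of one symplectic form.
\end{defn}

Their place in classification theory is explained by the decomposition theorem.

\begin{thm}[Beauville, Bogomolov; see \cite{B}]\label{BB}
A compact K\"ahler manifold with vanishing real first Chern class has a finite
\'etale cover which is a product of a torus, of hyper-K\"ahler manifolds, and
of simply connected manifolds with holonomy $SU(m)$, $m\ge3$.
\end{thm}

The basic example in dimension four is the Hilbert square $S^{[2]}$ of a $K3$
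surface. Its K\"ahler deformations are said to be \emph{of type $K3^{[2]}$}.
Their second cohomology is the even lattice
\[
\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\ZZ\delta,
\qquad(\delta,\delta)=-2,
\]
of signature $(3,20)$. With $q(x)=(x,x)$, the cup product satisfies the
Fujiki relation
\begin{equation}\label{fujiki}
\int x^4=3q(x)^2 .
\end{equation}

\begin{defn}
A smooth complex projective fourfold $X$ is a \emph{numerical $K3^{[2]}$} if
$H^2(X,\ZZ)/\mathrm{torsion}$ can be identified with $\Lambda$ so that
\eqref{fujiki} holds.
\end{defn}

O'Grady \cite{O} introduced this notion for hyper-K\"ahler fourfolds and
conjectured that it determines the deformation type. Kapustka \cite{K}
excluded several of the projective models that a counterexample could have.
The conjecture is now a theorem.

\begin{thm}[Debarre--Huybrechts--Macr\`i--Voisin \cite{DHMV}]\label{DHMV}
A hyper-K\"ahler fourfold which is a numerical $K3^{[2]}$ is of type
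$K3^{[2]}$.
\end{thm}

Fu, Wang and Zheng \cite{FWZ} have since shown that $b_2=23$ suffices, and
Engel and Marquand \cite{EM} report a classification of all hyper-K\"ahler
manifolds with $b_2\ge5$. In these results the manifold is hyper-K\"ahler from
the start. We ask whether cohomology also forces that.

\begin{prob}\label{problem}
Is a smooth projective fourfold with the integral cohomology ring of $S^{[2]}$
of type $K3^{[2]}$?
\end{prob}

For surfaces the analogous answer is negative, because of Kodaira's homotopy
$K3$ surfaces \cite{Ko}, which are properly elliptic. The closest work in
dimension four is that of Oguiso and Peternell \cite[Theorem~1.10]{OP}. They
study fourfolds \emph{homeomorphic} to $S^{[2]}$, and they raise the question
of exotic structures \cite[Question~9.1]{OP}.

We solve Problem \ref{problem} in Picard number one, under a weaker
hypothesis. In higher Picard number we obtain only a partial result, and the
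question of Oguiso and Peternell is not settled here.

\section{O'Grady's conjecture without the symplectic form}

Our main result assumes nothing about the canonical bundle, the fundamental
group, the odd cohomology or the Pontryagin classes.

\begin{thm}\label{main}
Let $X$ be a smooth projective fourfold of Picard number one. If $X$ is a
numerical $K3^{[2]}$ and $b_4(X)=276$, then $X$ is a hyper-K\"ahler manifold
of type $K3^{[2]}$.
\end{thm}

The condition on $b_4$ says that $H^4(X,\QQ)$ is spanned by products of
classes of degree two (Lemma \ref{degreefour}).

\begin{cor}
For a smooth projective fourfold $X$ of Picard number one, the following are
equivalent:
\begin{enumerate}
\item the graded rings $H^*(X,\ZZ)$ and $H^*(S^{[2]},\ZZ)$ are isomorphic;
\item $X$ is homotopy equivalent to $S^{[2]}$;
\item $X$ is diffeomorphic to $S^{[2]}$;
\item $X$ is of type $K3^{[2]}$.
\end{enumerate}
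\end{cor}

\begin{proof}
Each of (2), (3), (4) implies the preceding condition. An isomorphism as in
(1) preserves orientations, since fourth powers are nonnegative on $S^{[2]}$
and an ample class on $X$ has positive fourth power. Theorem \ref{main} then
gives (4).
\end{proof}

For arbitrary Picard number, let $\mathcal C\subset\NS(X)_\RR$ be the closure
of the component of $\{q>0\}$ containing the ample classes
(see Lemma \ref{hodge}).

\begin{thm}\label{second}
Let $X$ be a smooth projective fourfold homotopy equivalent to $S^{[2]}$.
Suppose that every class in $\mathcal C$ is nef. Then $q(K_X)=0$.
If moreover $\NS(X)$ has no nonzero isotropic class, then $X$ is of type
$K3^{[2]}$.
\end{thm}

A homeomorphism with $S^{[2]}$ would fix the rational Pontryagin classes, by
Novikov's theorem. The Riemann--Roch formula would then exclude an ample
canonical bundle immediately. Under our hypotheses these classes are unknown.
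We follow the approach of Hirzebruch--Kodaira \cite{HK}, Yau \cite{Y} and
Libgober--Wood \cite{LW} to projective spaces, which combines integrality
theorems with inequalities between Chern numbers. The use of the intersection
form on $\Sym^2H^2$ goes back to Guan \cite{G} and O'Grady \cite{O}.

The additional difficulty is that $c_2(X)$ lies in a space of dimension $276$.
We regard it as a Hodge endomorphism $\varphi$ of $H^2(X,\QQ)$. If $X$ is a
counterexample to Theorem \ref{main}, then $K_X$ is ample, and there are two
cases.
\begin{itemize}
\item The endomorphism $\varphi$ is not scalar on the transcendental lattice.
A congruence modulo $12$ and Minkowski's discriminant bound spread its
eigenvalues too far apart. This is Section \ref{nonscalar}.
\item It is scalar there. We then get a Diophantine equation without
admissible solutions. This is Section \ref{scalar}.
\end{itemize}
Theorem \ref{second} is proved in Section \ref{higher}.

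\section{Preliminaries}

In this section $X$ is a numerical $K3^{[2]}$ with $b_4=276$, of any Picard
number. We omit integral signs from products of top degree. Let
$K\in\Lambda$ be the canonical class, and put
\[
q(K)=2s,\qquad a=h^{3,0}(X).
\]
The dual lattice is $\Lambda^*=\Lambda+\ZZ\frac{\delta}{2}$. Polarizing
\eqref{fujiki} gives
\begin{equation}\label{polar}
xyzt=(x,y)(z,t)+(x,z)(y,t)+(x,t)(y,z).
\end{equation}

\subsection{Cohomology in low degrees}

\begin{lem}\label{hodge}
We have $b_1(X)=0$ and $h^{2,0}(X)=1$. The form $q$ is positive on K\"ahler
classes. The decomposition
\[
H^2(X,\RR)=(H^{2,0}\oplus H^{0,2})_\RR\oplus H^{1,1}_\RR
\]
is orthogonal for $q$, and the summands have signatures $(2,0)$ and $(1,20)$.
\end{lem}

\begin{proof}
A nonzero holomorphic one-form $\eta$ would give a nonzero class
$x=[i\eta\wedge\bar\eta]$ with $x^2=0$. Then $q(x)=0$, and \eqref{polar}
gives $2(x,y)^2=x^2y^2=0$ for all $y$. This is impossible, so $b_1=0$.

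The circle acting on $H^{p,r}$ by $z^{p-r}$ preserves $q^2$. Being connected,
it preserves $q$. This proves orthogonality.

Let $\omega$ be a K\"ahler class. Then $q(\omega)\ne0$, and
$\omega^3x=3q(\omega)(\omega,x)$ shows that the primitive cohomology is
$\omega^\perp$. On this space $\omega^2x^2=q(\omega)q(x)$. By the
Hodge--Riemann relations, this form has signature $(2h^{2,0},h^{1,1}-1)$.
If $q(\omega)$ were negative, its signature would be $(19,3)$, but $19$ is
odd. Thus $q(\omega)>0$, the signature is $(2,20)$, and the remaining
assertions follow.
\end{proof}

For $z\in H^4(X,\QQ)$, define a self-adjoint endomorphism $\varphi_z$ of
$\Lambda_\QQ$ by $(\varphi_zx,y)=zxy$.

\begin{lem}\label{degreefour}
Cup product identifies $\Sym^2H^2(X,\QQ)$ with $H^4(X,\QQ)$, and
\begin{equation}\label{square}
z^2=\frac12\Big(\tr(\varphi_z^2)-\frac1{25}(\tr\varphi_z)^2\Big).
\end{equation}
Consequently $h^{4,0}=1$, $h^{3,1}=21$ and $h^{2,2}=232$. The canonical
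divisor is effective, $\chi(\oo_X)=3-a$, and the signature of $X$ is $156$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $(e_i)$ of $\Lambda_\CC$. Let
$z=\sum A_{ij}e_ie_j$ with $A$ symmetric. By \eqref{polar},
\[
\varphi_z=2A+(\tr A)\,\mathrm{id},\qquad \tr\varphi_z=25\tr A .
\]
Hence $z$ determines $A$. Since $\dim\Sym^2H^2=276$, cup product is an
isomorphism. Formula \eqref{square} follows from $z^2=\tr(A\varphi_z)$.
The Hodge numbers are those of $\Sym^2H^2$. The signature equals
$\sum(-1)^rh^{p,r}$. Odd degrees contribute nothing to this sum, so it is
$2+2(2-21)+(2-42+232)=156$.
\end{proof}

From now on we write $\varphi=\varphi_{c_2(X)}$. It is an endomorphism of the
rational Hodge structure $H^2(X,\QQ)$, and $\varphi\Lambda\subset\Lambda^*$.

\subsection{Consequences of the Riemann--Roch theorem}

\begin{lem}
We have
\begin{equation}\label{chern}
3c_2^2+4c_2K^2-K^4=2484-672a .
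\end{equation}
\end{lem}

\begin{proof}
Denote the left side by $W$. The formulas for the Todd genus and the
signature $\tau$ of a fourfold are
\[
720\chi(\oo_X)=W+(c_1c_3-c_4),\qquad
45\tau=7p_2-p_1^2=W-14(c_1c_3-c_4).
\]
Therefore $W=672\chi(\oo_X)+3\tau$, and Lemma \ref{degreefour} applies.
\end{proof}

The number $\int e^x\,\mathrm{td}(X)$ is an integer for every $x\in\Lambda$,
whether or not $x$ has type $(1,1)$ \cite{AH}. Subtracting $\chi(\oo_X)$, we
obtain
\begin{equation}\label{RR}
x^2(x-K)^2+c_2\,x(x-K)\equiv0\pmod{24}.
\end{equation}

\begin{prop}\label{integrality}
The class $K$ lies in $2\Lambda^*$, and for all $x,y\in\Lambda$
\begin{equation}\label{twelve}
\big((\varphi+2s+6)x,y\big)+2(K,x)(K,y)\equiv0\pmod{12}.
\end{equation}
\end{prop}

\begin{proof}
Put $m(x)=q(x)/2\in\ZZ$. Expand \eqref{RR} by means of \eqref{polar}, and use
$12m^2\equiv12m\pmod{24}$. The result is
\begin{equation}\label{expanded}
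\big((\varphi+2s+6)x,x\big)+2(K,x)^2-(\varphi K,x)
\equiv12\,m(x)(K,x)\pmod{24}.
\end{equation}
The left side has degree at most two in $x$. Taking the third finite
difference in the directions $x,y,z$, we find
\[
(K,x)(y,z)+(K,y)(x,z)+(K,z)(x,y)\equiv0\pmod2 .
\]
The bilinear form on $\Lambda/2\Lambda$ has rank $22$. So for any $x$ we can
choose $y,z$ with $(x,y)$ and $(x,z)$ even and $(y,z)$ odd. It follows that
$(K,x)$ is even, that is, $K\in2\Lambda^*$. The right side of
\eqref{expanded} now vanishes modulo $24$. Taking the second finite difference
and dividing by two gives \eqref{twelve}.
\end{proof}

An element of $2\Lambda^*$ has the form $2v$ or $2v+\delta$ with
$v\in\Lambda$. Since $q(v)$ and $(v,\delta)$ are even,
\begin{equation}\label{modfour}
q(x)/2\equiv0\text{ or }3\pmod4\qquad\text{for all }x\in2\Lambda^*.
\end{equation}

\subsection{The canonical class}

\begin{lem}\label{trivial}
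If $K=0$ in $\Lambda$, then $X$ is hyper-K\"ahler of type $K3^{[2]}$.
\end{lem}

\begin{proof}
The canonical divisor is effective and numerically trivial, hence trivial.
Serre duality gives $a=h^1(\oo_X)=0$, so $\chi(\oo_X)=3$. Let $X'\to X$ be a
cover as in Theorem \ref{BB}, of degree $d$. If $X'$ has a torus factor of
positive dimension, then $\chi(\oo_{X'})=0$. Otherwise $X'$ has holonomy
$SU(4)$, is hyper-K\"ahler, or is a product of two $K3$ surfaces, and
$\chi(\oo_{X'})$ is $2$, $3$ or $4$ respectively. As $\chi(\oo_{X'})=3d$, we
have $d=1$ and $X$ is hyper-K\"ahler. Now apply Theorem \ref{DHMV}.
\end{proof}

When $K\neq0$ we use two known inequalities.

\begin{thm}\label{positivity}
Let $Y$ be a smooth projective fourfold with $K_Y$ nef.
\begin{enumerate}
\item \textup{(Miyaoka \cite{M})} For nef divisor classes $\alpha,\beta$ one
has $c_2(Y)\alpha\beta\ge0$.
\item \textup{(Yau \cite{Y} for ample $K_Y$; see Zhang \cite{Z} in general)}
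If $K_Y^4>0$, then $5c_2(Y)K_Y^2\ge2K_Y^4$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main} in the non-scalar case}\label{nonscalar}

In this section and the next, $X$ is a counterexample to Theorem \ref{main}.
The class $K$ is effective, and it is nonzero by Lemma \ref{trivial}. As the
Picard number is one, $K$ is ample and $s>0$.

Let $T=\Lambda\cap K^\perp$. The Hodge structure $T_\QQ$ has dimension $22$.
It is polarizable, has $h^{2,0}=1$, and contains no nonzero Hodge class. It is
therefore irreducible.

The endomorphism $\varphi$ preserves $\QQ K$ and $T_\QQ$. Write
$\varphi K=\lambda K$ with $\lambda\in\QQ$. Then $c_2K^2=2s\lambda$ and
$K^4=12s^2$. Theorem \ref{positivity}(2) and \eqref{chern} give
\begin{equation}\label{yau}
\lambda\ge\frac{12s}{5},\qquad c_2^2<828 .
\end{equation}

By Lemma \ref{hodge}, $T_\RR$ is the sum of the positive definite plane
$(H^{2,0}\oplus H^{0,2})_\RR$ and the negative definite space $T^{1,1}_\RR$.
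The map $\varphi$ is self-adjoint on each of them. Thus its eigenvalues
$\mu_1,\dots,\mu_{22}$ on $T_\RR$ are real. Let $\mu$ be their mean. Formula
\eqref{square} becomes
\begin{equation}\label{sumsquares}
c_2^2=\frac{\lambda^2}{3}+\frac{11}{75}(3\mu-\lambda)^2
+\frac12\sum_{j=1}^{22}(\mu_j-\mu)^2 .
\end{equation}
Consider the Hodge endomorphism
\[
\psi=\tfrac1{12}(\varphi+2s+6)|_{T_\QQ}.
\]

\begin{lem}\label{algebraic}
The minimal polynomial $P$ of $\psi$ is irreducible of degree
$e\in\{1,2,11\}$ and has integer coefficients.
\end{lem}

\begin{proof}
Since $T_\QQ$ is irreducible, $\QQ[\psi]$ is a field. Thus $P$ is irreducible
and the characteristic polynomial is $P^{22/e}$. The eigenvalue on $H^{2,0}$
is real, so it occurs again on $H^{0,2}$. Hence $e\ne22$.

For $x\in T$, congruence \eqref{twelve} says that $(\psi x,y)\in\ZZ$ for all
$y\in\Lambda$. So $\psi T\subset\Lambda^*\cap T_\QQ$. The latter group contains
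$T$ with index at most two, and we write it as $T+\ZZ v$. The subspace
$V=\QQ[\psi]v$ is stable under $\psi$ and has dimension at most $11$. The
image of $T$ in $T_\QQ/V$ is therefore a nonzero lattice preserved by $\psi$.
The characteristic polynomial on this lattice has integer coefficients and is
a power of $P$. By Gauss's lemma, $P$ has integer coefficients.
\end{proof}

\begin{prop}\label{isscalar}
We have $e=1$. Consequently $\varphi$ acts on $T$ as multiplication by
$\mu$, and $\mu$ is an even integer.
\end{prop}

\begin{proof}
Suppose that $e>1$. Let $\theta_1,\dots,\theta_e$ be the roots of $P$, and let
$\Delta=\prod_{i<j}(\theta_i-\theta_j)^2$. By Lemma \ref{algebraic}, $\Delta$
is a positive multiple of the discriminant of a totally real field of degree
$e$. Minkowski's bound gives $\Delta\ge(e^e/e!)^2$.

Each root is an eigenvalue of $\psi$ of multiplicity $22/e$. From
\eqref{sumsquares} and the inequality between the arithmetic and geometric
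means,
\[
c_2^2\ \ge\ \frac12\sum_j(\mu_j-\mu)^2
\ =\ 72\cdot\frac{22}{e^2}\sum_{i<j}(\theta_i-\theta_j)^2
\ \ge\ 792\,\frac{e-1}{e}\,\Delta^{\frac{2}{e(e-1)}} .
\]
For $e=2$ we have $\Delta\ge4$, so $c_2^2\ge1584$. For $e=11$ we have
$\Delta>7000^2>2^{25}$, so $c_2^2>720\cdot2^{5/11}>900$. Both contradict
\eqref{yau}. Hence $\psi$ is an integer and $\mu=12\psi-2s-6$.
\end{proof}

\section{Proof of Theorem \ref{main} in the scalar case}\label{scalar}

By Proposition \ref{isscalar}, equations \eqref{chern} and \eqref{sumsquares}
give
\begin{equation}\label{first}
\lambda^2+8s\lambda-12s^2+\frac{11}{25}(3\mu-\lambda)^2=2484-672a .
\end{equation}
By \eqref{yau} the left side is at least $324s^2/25$, so $s\le13$. Together
with \eqref{modfour}, this leaves
\[
s\in\{3,4,7,8,11,12\}.
\]

\begin{lem}\label{parameters}
There are integers $u\ge4s/5$ and $k\equiv u\pmod2$ such that $\lambda=3u$,
$\mu=u+5k$ and
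\begin{equation}\label{diophantine}
3u^2+8su-4s^2=828-224a-33k^2 .
\end{equation}
If $s\ne12$, then $u$ is even and $s$ divides $2(2u-5k)$.
\end{lem}

\begin{proof}
Write $(K,\Lambda)=2d\ZZ$ with $d$ a positive integer. Then
$K/d\in2\Lambda^*$, so $s/d^2$ is an integer congruent to $0$ or $3$ modulo
$4$. For our six values of $s$ this forces $d=1$, except that $d=2$ is
possible when $s=12$.

Choose $x\in\Lambda$ with $(K,x)=2d$, and put $y=K$ in \eqref{twelve}. We get
$2d\lambda+12d(s+1)\in12\ZZ$, so $d\lambda\in6\ZZ$. Thus $\lambda=3u$ with
$u\in\ZZ$, and $u$ is even if $d=1$. The bound on $u$ is \eqref{yau}.
Equation \eqref{first} shows that $\frac{99}{25}(\mu-u)^2$ is an integer, so
$\mu=u+5k$. Since $\mu$ is even, $k\equiv u\pmod2$. Dividing \eqref{first} by
three gives \eqref{diophantine}.

Finally let $d=1$. Decomposing $x$ along $\QQ K\oplus T_\QQ$ yields
\[
c_2x^2=\mu\,q(x)+(\lambda-\mu)\frac{(K,x)^2}{2s}
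=\mu\,q(x)+\frac{2(2u-5k)}{s},
\]
and this number is an integer.
\end{proof}

The left side of \eqref{diophantine} increases with $u$ and cannot exceed
$828$. The following table lists all pairs $(s,u)$ allowed by this bound, by
$u\ge4s/5$, and by the parity condition for $s\neq12$.
\begin{center}
\begin{tabular}{c|l|l}
$s$ & $u$ & $3u^2+8su-4s^2$\\ \hline
$3$ & $4,\ 6,\ 8,\ 10,\ 12$ & $108,\ 216,\ 348,\ 504,\ 684$\\
$4$ & $4,\ 6,\ 8,\ 10,\ 12$ & $112,\ 236,\ 384,\ 556,\ 752$\\
$7$ & $6,\ 8,\ 10$ & $\mathbf{248},\ 444,\ 664$\\
$8$ & $8,\ 10$ & $448,\ 684$\\
$11$ & $10$ & $\mathbf{696}$\\
$12$ & $10$ & $684$
\end{tabular}
\end{center}
In every row $u$ is even, hence so is $k$. For $k$ even and $a\ge0$, the
positive values of the right side of \eqref{diophantine} are
\[
24,\ 76,\ 156,\ \mathbf{248},\ 300,\ 380,\ 472,\ 604,\ \mathbf{696},\ 828 .
\]
Only two possibilities remain.
\begin{itemize}
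\item $s=7$, $u=6$, $a=2$, $k=\pm2$. Then $2(2u-5k)$ is $4$ or $44$.
\item $s=11$, $u=10$, $a=0$, $k=\pm2$. Then $2(2u-5k)$ is $20$ or $60$.
\end{itemize}
In neither case does $s$ divide $2(2u-5k)$. This contradicts Lemma
\ref{parameters} and proves Theorem \ref{main}. \qed

\section{Higher Picard number}\label{higher}

Let $X$ be a smooth projective fourfold homotopy equivalent to $S^{[2]}$.
It is a numerical $K3^{[2]}$ with $b_4=276$ and $a=0$. Stiefel--Whitney
classes are homotopy invariants, so $K=2H$ with $H\in\Lambda$.

\begin{prop}\label{negative}
If $K$ is nef and $q(K)>0$, then $c_2^2\le-324$.
\end{prop}

\begin{proof}
Taking $x=H$ in \eqref{RR} gives $c_2H^2-H^4=24j$ with $j\in\ZZ$. Then
$4c_2K^2-K^4=384j$, so $j>0$ by Theorem \ref{positivity}(2). Equation
\eqref{chern} reads
\[
c_2^2=828-128j .
\]
Consider the integral class $z=c_2-2H^2$. By \eqref{polar},
\[
(\varphi_zx,y)=(\varphi x,y)-s(x,y)-(K,x)(K,y).
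\]
By \eqref{twelve}, this is divisible by $3$ for all $x,y\in\Lambda$. The
lattice $\Lambda\otimes\ZZ_3$ is unimodular, so $\varphi_z/3$ preserves it.
Formula \eqref{square} now shows that $9$ divides $z^2$. On the other hand,
\[
z^2=c_2^2-4(c_2H^2-H^4)=828-224j .
\]
Therefore $9$ divides $j$, and $c_2^2\le828-128\cdot9=-324$.
\end{proof}

\begin{lem}\label{nonnegative}
If every class in $\mathcal C$ is nef, then $K\in\mathcal C$ and $c_2^2\ge0$.
\end{lem}

\begin{proof}
The cone $\mathcal C$ is self-dual for $q$, and its interior consists of ample
classes. For such a class $\omega$ we have
$3q(\omega)(K,\omega)=K\omega^3\ge0$, because $K$ is effective. Hence
$K\in\mathcal C$, and $K$ is nef.

Theorem \ref{positivity}(1) gives $(\varphi\alpha,\beta)\ge0$ for
$\alpha,\beta\in\mathcal C$. Thus $\varphi(\mathcal C)\subset\mathcal C$.
Either $\varphi$ kills a nonzero vector of $\mathcal C$, or it induces a
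continuous self-map of the closed ball of rays in $\mathcal C$. By Brouwer's
theorem it has an eigenvector $v\in\mathcal C$ in both cases.

We claim that all eigenvalues of $\varphi$ are real. If $q(v)>0$, then
$v^\perp\subset\NS(X)_\RR$ is negative definite and stable under $\varphi$.
If $q(v)=0$, then $\varphi$ preserves the flag
$\RR v\subset v^\perp\subset\NS(X)_\RR$. The middle quotient is negative
definite and the other two are lines. Since $\varphi$ is self-adjoint, the
claim holds on $\NS(X)_\RR$. The orthogonal complement of $\NS(X)_\RR$ is a
sum of two stable definite subspaces by Lemma \ref{hodge}, so it holds there
as well.

The Cauchy--Schwarz inequality gives $(\tr\varphi)^2\le23\tr(\varphi^2)$.
By \eqref{square}, $c_2^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{nonnegative}, $K$ is nef, $q(K)\ge0$ and $c_2^2\ge0$.
Proposition \ref{negative} forces $q(K)=0$. If $\NS(X)$ has no nonzero
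isotropic class, then $K=0$ and Lemma \ref{trivial} applies.
\end{proof}

These arguments do not exclude a nonzero isotropic canonical class, which
would be the analogue of Kodaira's surfaces. Nor do they exclude a fourfold of
general type whose nef cone is smaller than $\mathcal C$.

\end{document}
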